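\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pmone}{\{-1,1\}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\degtwo}{\deg_{\F}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the tight Chang's-lemma-type bound\\ for Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang's lemma limits the dimension spanned by the large Fourier coefficients of a
Boolean function. Chakraborty, Mande, Mittal, Molli, Paraashar and Sanyal
(FSTTCS, 2021) proved a tight counterpart for the whole spectrum: if
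$f:\F^n\to\pmone$ has Fourier rank $r(f)$, Fourier sparsity $k(f)>1$ and weight
$\delta(f)=\Pr[f(x)=-1]$, then $r(f)=O(\sqrt{k(f)\delta(f)}\log k(f))$.
We give a short, self-contained proof of this theorem, with constant $2$.
It uses one determinant, one average over thresholds, and one maximal subspace.
It needs neither the uncertainty principle nor the existence of a large affine
subspace on which $f$ is constant, the two tools behind the earlier proof.
The argument yields the stronger inequality
$r(f)\le\degtwo(f)\sum_{\gamma\ne0}|\wh f(\gamma)|$.
\end{abstract}

\section{Introduction}

Chang's lemma~\cite{Chang02} says that a set cannot correlate strongly with many
independent characters. To state it on the hypercube, let $f:\F^n\to\pmone$ have
\emph{weight} $\delta(f):=\Pr_x[f(x)=-1]$, and for a threshold $t>0$ put
$\cS_t:=\{\gamma:|\wh f(\gamma)|\ge1/t\}$. If $0<\delta(f)\le1/2$, the lemma
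bounds the dimension of the span of $\cS_t$ by
$O(t^2\delta(f)^2\log(1/\delta(f)))$.

Once $t$ is large enough, $\cS_t$ is the entire Fourier support. Its size is then
the \emph{Fourier sparsity} $k(f)$, and the dimension of its span is the
\emph{Fourier rank} $r(f)$. In this regime Chang's lemma can be improved
considerably. At $t=k(f)$ it gives
$\delta(f)=\Omega\big(\frac1{k(f)}\sqrt{r(f)/\log k(f)}\big)$, and Arunachalam,
Chakraborty, Lee, Paraashar and de Wolf~\cite{ACL+19} removed the square root.
Sanyal~\cite{San19} showed that $r(f)=O(\sqrt{k(f)}\log k(f))$ whatever the weight.
The main theorem of Chakraborty, Mande, Mittal, Molli, Paraashar and
Sanyal~\cite{CMM+21} contains all of these bounds. We state it with the explicit
constant that our proof provides.\footnote{Logarithms are to base $2$. Statement
numbers in~\cite{CMM+21} refer to the arXiv version of December 2020.}

\begin{theorem}[{\cite[Theorem 1.3]{CMM+21}}, with an explicit constant]
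\label{thm:main}
Every $f:\F^n\to\pmone$ with $k(f)>1$ satisfies
\[
\delta(f)\ \ge\ \frac1{4k(f)}\left(\frac{r(f)}{\log k(f)}\right)^2 .
\]
\end{theorem}

The same authors show that this is tight up to a constant for nearly all feasible
values of the rank and the sparsity. The purpose of this paper is to give a simpler
proof of Theorem~\ref{thm:main}.

\subsection{Our contributions}

We deduce Theorem~\ref{thm:main} from an inequality that mentions neither the
weight nor the sparsity.

\begin{theorem}
\label{thm:rank}
Every $f:\F^n\to\pmone$ satisfies
\[
r(f)\ \le\ \degtwo(f)\sum_{\gamma\ne0}|\wh f(\gamma)| .
\]
\end{theorem}

The first factor is at most $\log k(f)$ when $k(f)>1$, and the second is at most
$2\sqrt{k(f)\delta(f)}$ by Cauchy--Schwarz, so Theorem~\ref{thm:main} follows.
To our knowledge Theorem~\ref{thm:rank} is new. It can be much stronger than
Theorem~\ref{thm:main}. For $m\ge2$, the function $(-1)^{x_0+x_1\cdots x_m}$ has rank
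$m+1$, sparsity $2^m$ and weight $1/2$. Theorem~\ref{thm:rank} bounds its rank by
$3m$, whereas the bound from Theorem~\ref{thm:main} is exponential in $m$.

\paragraph{Comparison with the earlier proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite{CMM+21}, which refines the argument of~\cite{San19}. It builds a set of
parities in rounds, and its analysis has four parts.
\begin{enumerate}
\item The uncertainty principle, applied to each coset of the span of the current
parities, bounds the expected sparsity of a random restriction from below.
\item A comparison of two expectations finds a non-constant restriction whose
ratio of weight to sparsity is small.
\item A lemma of Tsang, Wong, Xie and Zhang~\cite{TWXZ13} makes this restriction
constant by fixing a few more parities. That lemma is itself proved by an iterative
folding of the spectrum.
\item The new parities are charged to the cosets that they merge, and the charges
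add up to a harmonic sum.
\end{enumerate}
None of these parts occurs here. We keep Sanyal's idea of enlarging a single
subspace by inspecting one restriction of $f$, but now \emph{any} non-constant
restriction will do, and there is no rate of progress to track. Besides linear
algebra, we assume only Parseval's identity and M\"obius inversion.

\subsection{Applications of our results}

Two further thresholds are studied in~\cite{CMM+21}: the least $t$ for which $\cS_t$
is the Fourier support, denoted $k'(f)$, and the least $t$ for which $\cS_t$ spans a
space of dimension $r(f)$, denoted $k''(f)$. The other two lower bound theorems of
that paper (Theorems 1.4 and 1.6) combine Theorem~\ref{thm:main} with the following
estimates, which we also recover.

\begin{corollary}
\label{cor:other}
Every $f:\F^n\to\pmone$ with $k(f)>1$ satisfies
\[
\delta(f)\ge\frac{k(f)}{8k'(f)^2}
\qquad\text{and}\qquad
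\delta(f)\ge\frac{r(f)}{2k''(f)\log k(f)} .
\]
\end{corollary}

Theorem~\ref{thm:rank} also has a consequence for query and communication
complexity. Write $\|\wh f\|_1=\sum_\gamma|\wh f(\gamma)|$. It was shown
in~\cite{TWXZ13} that $f$ can be computed with $O(\degtwo(f)\|\wh f\|_1)$ adaptive
parity queries. Querying a basis of the span of the Fourier support determines $f$,
so $\degtwo(f)\|\wh f\|_1$ \emph{non-adaptive} queries already suffice. The same
quantity therefore bounds the deterministic one-way communication complexity of
$f(x+y)$.

\section{Proof techniques}

Let $d=\degtwo(f)$. Define the \emph{mass} of a set $T\subseteq\F^n$ to be
\[
w_f(T):=\sum_{\gamma\in T\setminus\{0\}}|\wh f(\gamma)| ,
\]
and call a subspace $V$ \emph{heavy} for $f$ if $\dim V\le d\cdot w_f(V)$. To prove
Theorem~\ref{thm:rank} it is enough to find a heavy subspace that contains the
Fourier support. This takes three steps.

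\paragraph{Independent sets have small mass (Lemma~\ref{lem:level1}).}
A linearly independent set has mass at most $2d\,\delta(f)$. Up to the constant this
is~\cite[Lemma 2.2 and Corollary 5.6]{CMM+21}. There it is derived from a level-$1$
bound of Chattopadhyay, Hatami, Lovett and Tal~\cite{CHLT19}, and it serves to prove
the estimate involving $k''(f)$, not Theorem~\ref{thm:main}. We prove it from
scratch, with the best constant, by expanding a determinant. The matrix
factorization is of the kind introduced by Lindstr\"om~\cite{Lin69} and
Wilf~\cite{Wilf68}, and reading a matching off such a non-singular matrix is a device
used by Dowling and Wilson~\cite{DW75}. The use of linear algebra to limit the
correlation of a low-degree polynomial with functions of the Hamming weight goes back
to Smolensky~\cite{Smo87}.

\paragraph{Some non-zero subspace is heavy (Lemma~\ref{lem:heavy}).}
Consider the non-zero characters whose coefficients are above a threshold, and
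integrate over all thresholds. As in the analysis of the greedy algorithm for
matroids~\cite{Edm71}, their dimension integrates to the mass of an independent set.
Their mass integrates to the variance of $f$. The first step compares these two
integrals, and so at some threshold the characters span a heavy subspace.

\paragraph{A maximal heavy subspace contains the support.}
If it did not, some way of fixing its parities would leave a non-constant function.
A heavy subspace for that function would then extend the one we started with.

\section{Preliminaries}

We identify a vector $x\in\F^n$ with the set $\{i:x_i=1\}$, which gives meaning to
$|x|$, $x\cap y$ and $x\subseteq y$. For $T\subseteq\F^n$, $\dim T$ is the dimension
of the span of $T$.

Let $f:\F^n\to\pmone$. We write $\chi_\gamma(x)=(-1)^{\gamma\cdot x}$ and
$\wh f(\gamma)=\mathbb E_x[f(x)\chi_\gamma(x)]$, so that
$f=\sum_\gamma\wh f(\gamma)\chi_\gamma$. The Fourier support is
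$\supp(f)=\{\gamma:\wh f(\gamma)\ne0\}$, and $k(f)=|\supp(f)|$,
$r(f)=\dim\supp(f)$. Since $\wh f(0)=1-2\delta(f)$, Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\sum_{\gamma\ne0}\wh f(\gamma)^2=4\delta(f)(1-\delta(f)).
\end{equation}

The indicator of $f^{-1}(-1)$ is a unique multilinear polynomial over $\F$, and
$\degtwo(f)$ is its degree (taken to be $0$ if $f$ is constant). By M\"obius
inversion,
\begin{equation}
\label{eq:mobius}
\prod_{i\in u}x_i\text{ occurs in this polynomial}
\quad\Longleftrightarrow\quad
|\{z\subseteq u:f(z)=-1\}|\text{ is odd}.
\end{equation}

We use two operations on $f$. The first is a \emph{change of variables}
$g(x)=f(Mx+a)$, with $M$ invertible. It preserves the weight, the degree and the
rank, and $\wh g(M^{\mathsf T}\gamma)=\chi_\gamma(a)\wh f(\gamma)$. The second is a
\emph{restriction} $h(y)=f(b,y)$, with $b\in\F^m$ fixed. Here
\begin{equation}
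\label{eq:restriction}
\wh h(\beta)=\sum_{\alpha\in\F^m}\chi_\alpha(b)\wh f(\alpha,\beta),
\end{equation}
and neither the degree nor the sparsity increases.

The following fact is standard; we include its proof for completeness.

\begin{fact}[\cite{BC99}]
\label{fact:degree}
If $f:\F^n\to\pmone$ has $k(f)>1$, then $\degtwo(f)\le\log k(f)$.
\end{fact}
\begin{proof}
We may assume $d=\degtwo(f)\ge2$. Take a monomial of degree $d$ and set the
variables outside it to $0$. By~\eqref{eq:mobius}, the resulting $h:\F^d\to\pmone$
equals $-1$ at an odd number of points. Hence for every $\beta$,
\[
2^d\,\wh h(\beta)=\sum_y\chi_\beta(y)-2\sum_{y:\,h(y)=-1}\chi_\beta(y)\equiv2\pmod4,
\]
and so $2^d=k(h)\le k(f)$.
\end{proof}

\section{Lower bound proofs}

\subsection{Proof of Theorem~\ref{thm:rank} (and Theorem~\ref{thm:main})}

Recall that $w_f(T)=\sum_{\gamma\in T\setminus\{0\}}|\wh f(\gamma)|$.

\begin{lemma}
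\label{lem:level1}
Let $f:\F^n\to\pmone$ and $d=\degtwo(f)$. If $B\subseteq\F^n$ is linearly
independent, then $w_f(B)\le2d\,\delta(f)$.
\end{lemma}
\begin{proof}
Extend $B$ to a basis of $\F^n$. After a change of variables, we may assume that $B$
is the standard basis $\{e_1,\dots,e_n\}$ and that $\wh f(e_i)\ge0$ for all $i$.
Let $A=f^{-1}(-1)$, which we may assume is non-empty. Then
$\wh f(e_i)=2^{1-n}\sum_{x\in A}(2x_i-1)$.

Let $Z$ be the integer matrix with rows and columns indexed by $A$, where
$Z_{x,z}=1$ if $z\subseteq x$ and $Z_{x,z}=0$ otherwise. When $A$ is ordered by size,
$Z$ is triangular with ones on the diagonal, so $\det(ZZ^{\mathsf T})=1$. Some term
in the expansion of this determinant must be odd. That is, there is a permutation
$\pi$ of $A$ such that
\[
(ZZ^{\mathsf T})_{x,\pi(x)}=|\{z\in A:z\subseteq x\cap\pi(x)\}|
\]
is odd for every $x\in A$. By~\eqref{eq:mobius}, this forces $|x\cap\pi(x)|\le d$,
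and hence $|x|+|\pi(x)|\le n+d$. Therefore
\[
w_f(B)=2^{1-n}\sum_{x\in A}(2|x|-n)
=2^{1-n}\sum_{x\in A}(|x|+|\pi(x)|-n)
\le2^{1-n}|A|\,d=2d\,\delta(f).\qedhere
\]
\end{proof}

Equality holds for the AND function and the standard basis.

\begin{lemma}
\label{lem:heavy}
Let $f:\F^n\to\pmone$ be non-constant and $d=\degtwo(f)$. There is a subspace
$W\ne\{0\}$ with $\dim W\le d\cdot w_f(W)$.
\end{lemma}
\begin{proof}
The statement is the same for $f$ and $-f$, so assume $\delta(f)\le1/2$. Let
$\mu=\max_{\gamma\ne0}|\wh f(\gamma)|>0$. For $0<\tau\le\mu$, consider the non-empty
set $T_\tau=\{\gamma\ne0:|\wh f(\gamma)|\ge\tau\}$.

List $\supp(f)\setminus\{0\}$ in non-increasing order of $|\wh f(\gamma)|$, and let
$B$ consist of the vectors that are not in the span of their predecessors. Then $B$
is linearly independent. Each $T_\tau$ is an initial segment of the list, so
$\dim T_\tau=|B\cap T_\tau|$. By Lemma~\ref{lem:level1} and~\eqref{eq:parseval},
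\[
\int_0^\mu\dim T_\tau\,\mathrm d\tau
\;=\;w_f(B)
\;\le\;2d\,\delta(f)
\;\le\;d\sum_{\gamma\ne0}\wh f(\gamma)^2
\;=\;\int_0^\mu d\cdot w_f(T_\tau)\,\mathrm d\tau .
\]
Hence $\dim T_\tau\le d\cdot w_f(T_\tau)$ for some $\tau\in(0,\mu]$. Take $W$ to be
the span of this $T_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $d=\degtwo(f)$, and let $V$ be a maximal subspace with
$\dim V\le d\cdot w_f(V)$. One exists because $\{0\}$ has this property. After a
change of variables, $V=\F^m\times\{0\}$.

Suppose that the restriction $h(y)=f(b,y)$ is non-constant for some $b\in\F^m$.
As $\degtwo(h)\le d$, Lemma~\ref{lem:heavy} gives a non-zero subspace
$W\subseteq\F^{n-m}$ with $\dim W\le d\cdot w_h(W)$. Put $V'=\F^m\times W$.
By~\eqref{eq:restriction} and the triangle inequality,
\[
w_f(V')=w_f(V)+\sum_{\beta\in W\setminus\{0\}}\ \sum_{\alpha\in\F^m}|\wh f(\alpha,\beta)|
\ \ge\ w_f(V)+w_h(W).
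\]
Thus $d\cdot w_f(V')\ge\dim V+\dim W=\dim V'$, contradicting the maximality of $V$.

So $f$ depends only on its first $m$ variables. This means that
$\supp(f)\subseteq V$, and therefore
$r(f)\le\dim V\le d\cdot w_f(V)=d\sum_{\gamma\ne0}|\wh f(\gamma)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cauchy--Schwarz and~\eqref{eq:parseval},
$\sum_{\gamma\ne0}|\wh f(\gamma)|\le2\sqrt{k(f)\delta(f)}$.
Theorem~\ref{thm:rank} and Fact~\ref{fact:degree} now give
$r(f)\le2\sqrt{k(f)\delta(f)}\,\log k(f)$, which rearranges to the claim.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:other}}

\begin{proof}
The first bound is proved as in~\cite{CMM+21}. At least $k(f)-1\ge k(f)/2$ terms of
the sum in~\eqref{eq:parseval} are non-zero, and each of them is at least
$1/k'(f)^2$. Hence $k(f)/(2k'(f)^2)\le4\delta(f)$.

For the second bound, choose a linearly independent set $B\subseteq\cS_{k''(f)}$ of
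size $r(f)$. By Lemma~\ref{lem:level1} and Fact~\ref{fact:degree},
$r(f)/k''(f)\le w_f(B)\le2\delta(f)\log k(f)$.
\end{proof}

\section{Conclusions}

The lower bounds on the weight in terms of $k(f)$ and of $k''(f)$ were obtained
in~\cite{CMM+21} by two different methods. Both turn out to follow from
Lemma~\ref{lem:level1}, and in both the factor $\log k(f)$ can be replaced by
$\degtwo(f)$. For the functions that show these bounds to be tight or nearly tight,
we refer to~\cite{CMM+21}.

\paragraph{Open problems.}
Our argument does not decide whether $r(f)=O(\sqrt{k(f)})$ for all Boolean functions,
a question left open in~\cite{San19,CMM+21}. The addressing functions with AND targets
from~\cite{CMM+21} have rank of order $\sqrt{k(f)\delta(f)}\log(2/\delta(f))$. Is this
an upper bound, up to a constant, for every non-constant $f$?

\end{document}
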